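\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\haus}{\mathscr H}
\newcommand{\rstr}{\mathbin{\llcorner}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\LA}[1]{(\mathrm{LA}_{#1})}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}

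\begin{document}

\title[Orientability and local connectivity]{Orientability of metric manifolds and local connectivity below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in which degrees the local topology of a metric $n$-manifold of locally finite Hausdorff measure has to be controlled for its orientations to be represented by integral currents. If cycles of every dimension $j<n/2$ bound locally with linear control, then orientations correspond to locally integral $n$-cycles of multiplicity one on the rectifiable part. Neither linear local contractibility nor a condition on porous sets is needed, and no degree can be omitted. A non-zero cycle exists as soon as the degrees $0<j<n/2$ are controlled. Conversely, for each such $j$ we construct a closed orientable metric $n$-manifold of finite measure which is linearly locally acyclic in all degrees except $j$, and on which every integral $n$-cycle vanishes.
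\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fundamental class of a Riemannian manifold is both a homology class and a current. If the metric is merely compatible with the topology, the homology class survives, but the current has to be assembled from rectifiable pieces, which may be Cantor sets. Topology assigns a weight to each piece, namely the local degree of a Lipschitz coordinate map. The question is which geometric conditions force these weights to be $\pm1$.

The standard sufficient condition is linear local contractibility, which controls the local topology in every degree. In this paper we show that only the degrees below half the dimension matter, and that each of them does.

\subsection{Orientations of metric manifolds}

A \emph{metric $n$-manifold} $(X,d)$ is a second-countable topological $n$-manifold without boundary, with a compatible metric whose Hausdorff measure $\haus^n$ is locally finite. We write $E$ for its rectifiable part and $\lambda_E$ for the area factor of the approximate tangent norms of $E$. The groups $\mathcal I_{n,\loc}(X)$ and $\mathbf I_{n,\loc}(X)$ consist of the locally integer rectifiable and the locally integral currents of \cite{AK,Lang}.

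Basso--Marti--Wenger \cite{BMW} obtained a fundamental integral cycle on metric manifolds homeomorphic to a closed oriented smooth manifold in two cases: when $X$ is linearly locally contractible, and when $n=2$. Marti \cite{Marti} treated boundaries, non-orientable manifolds and an almost-everywhere form of contractibility. For spaces of finite Nagata dimension, Marti--Soultanis \cite{MS} characterized the existence of a fundamental cycle of bounded multiplicity by bounds on local degrees. They also recorded the problem of whether contractibility is needed for $n\ge3$.

The closest result to ours is due to Cavallucci--Marti--Mondino--Perales \cite[Theorem 1.1]{CMMP}. They characterize orientability by cycles of multiplicity one when $X$ is \emph{degree-regular}. This means that all porous sets are $\haus^n$-null and that
\begin{itemize}
\item[(D)] every bi-Lipschitz map from a compact set $K\subseteq X$ into $\R^n$ has a Lipschitz extension to $X$ of local degree $\pm1$ at almost every point of $K$.
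\end{itemize}
They verify (D) for surfaces, for linearly locally contractible manifolds and, under the porosity assumption, for manifolds with suitable Lipschitz coordinate homeomorphisms. We work instead with a condition that can be imposed one degree at a time. Homology is singular, with integer coefficients.

\begin{definition}
The space $X$ satisfies $\LA j$ at a point $x_0$, or is \emph{linearly locally acyclic in degree $j$} there, if there are $\lambda\ge1$ and $r_0>0$ such that
\[
 \widetilde H_j(B(x,r))\longrightarrow\widetilde H_j(B(x,\lambda r))
\]
is zero for all $x\in B(x_0,r_0)$ and $0<r<r_0$.
\end{definition}

\begin{theorem}[Orientability of metric manifolds]\label{thm:main}
Let $X$ be a metric $n$-manifold. Suppose that $\LA j$ holds at $\haus^n$-almost every point for each $0\le j<n/2$, or else that {\rm(D)} holds. Then $X$ is orientable if and only if there is $T\in\mathcal I_{n,\loc}(X)$ with
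\[
 \partial T=0,\qquad \|T\|=\lambda_E\haus^n\rstr E .
\]
These currents are in canonical bijection with the orientations of $X$. If $X$ is connected, each of them generates the group of locally integral $n$-cycles.
\end{theorem}

This contains \cite[Theorem 1.1]{CMMP}, with no assumption on porous sets. Its main content is that the first hypothesis implies (D). In dimensions three and four, for instance, that hypothesis concerns only paths and loops. In every dimension $n\ge2$ it is satisfied by manifolds which are not degree-regular; see Example~\ref{ex:tree}.

\subsection{The exact range of degrees}

The degree zero serves only to exclude multiplicity zero. The remaining degrees decide whether there is any cycle at all.

\begin{theorem}[The degrees that force a cycle]\label{thm:range}
Let $J\subseteq\{0,\dots,n-1\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $J$ contains every integer $j$ with $0<j<n/2$.
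\item[(ii)] Every orientable metric $n$-manifold which satisfies $\LA j$ at all points, for all $j\in J$, carries a non-zero locally integral $n$-cycle.
\end{itemize}
Moreover, if $\LA j$ holds almost everywhere on a metric $n$-manifold for $0<j<n/2$, then the conclusions of Theorem~\ref{thm:main} hold with $\|T\|=\lambda_E\haus^n\rstr E_1$, for a canonical set $E_1\subseteq E$ of positive measure in every non-empty open set.
\end{theorem}

For $n=2$ the range in (i) is empty. Thus the existence statements of \cite{BMW} for surfaces and for linearly locally contractible manifolds become cases of one theorem. The necessity of (i) comes from the following spaces.

\begin{theorem}[Highly connected spheres without cycles]\label{thm:spheres}
Let $0<j<n/2$. There is a compatible metric on $\Sp^n$ of finite $\haus^n$-measure for which every integral $n$-cycle is zero and such that, for all $x$ and all $r>0$:
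\begin{itemize}
\item[(a)] every map of a finite polyhedron of dimension less than $j$ into $B(x,r)$ is null-homotopic in $B(x,10r)$;
\item[(b)] $\widetilde H_i(B(x,r))\to\widetilde H_i(B(x,10r))$ is zero for $n-j\le i\le n-1$.
\end{itemize}
There is also a compatible metric of finite $\haus^n$-measure on $\Sp^{2j+1}\times\mathbb T^{n-2j-1}$ for which every integral $n$-cycle is zero and $\LA i$ holds everywhere for all $i\ne j$.
\end{theorem}

Together with Example~\ref{ex:tree}, which handles $j=0$, this shows that no degree can be removed from Theorem~\ref{thm:main} when $n\ge2$. We do not claim that these metrics are geodesic or doubling.

\subsection{Methods}

The threshold $n/2$ is familiar from the topology of maps between $n$-manifolds with $k$-connected fibres. Such maps are rigid for $2k+2\ge n$ by work of Lacher and McMillan \cite{LM,LacherSurvey}, and flexible for $2k+3\le n$ by a theorem of Bestvina and Walsh; see \cite{BFM}. Our results are a metric counterpart of this dichotomy.

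The current is defined by local degrees on rectifiable charts, as in \cite{BMW,CMMP}. To show that such a degree $k$ equals $\pm1$, we take two linked Euclidean spheres near a density point of the chart. We lift one of them to $X$ cell by cell, and pull the other back by Poincar\'e duality. The resulting cycles have linking number $\pm1$, while a width estimate shows that this number is divisible by $k$. The estimate is that of \cite{LLNR}, which was used in \cite{BMW,CMMP} for lower volume bounds.

The examples start from maps that wind many times around Cantor sets of positive measure. Local connectivity is then restored along lower-dimensional walls, which have no volume and whose position is prescribed by the Bestvina--Walsh theorem. The idea of producing metrics from maps with highly connected fibres goes back to Ferry--Okun \cite{FO}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:currents} relates local degrees to currents. Section~\ref{sec:one} contains the linking argument and proves Theorem~\ref{thm:main} and the positive part of Theorem~\ref{thm:range}. The examples occupy Section~\ref{sec:examples}.

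\section{Preliminaries}\label{sec:prelim}

\subsection{Hausdorff measure and width}

For an $L$-Lipschitz map $f\colon Y\to\R^k$ on a metric space and $k\le n$, Eilenberg's inequality \cite{EH} reads
\begin{equation}\label{eq:coarea}
 \int^*_{\R^k}\haus^{n-k}(f^{-1}(y))\,dy\le C_nL^k\haus^n(Y).
\end{equation}
In particular, almost every fibre of a Lipschitz map from a metric $n$-manifold to $\R^n$ is locally finite.

\begin{theorem}[\cite{LLNR}]\label{thm:width}
For each integer $a\ge1$ there is $c_a>0$ such that every compact metric space $Z$ with $\haus^a(Z)<c_at^a$ has a continuous map to a simplicial complex of dimension at most $a-1$ whose fibres have diameter less than $t$.
\end{theorem}

Suppose that such a $Z$ lies in an open subset $V$ of a metric manifold. Pull back a fine closed cover of the complex, thicken it slightly and pass to components. This gives a cover of $Z$ by finitely many \emph{connected} open subsets of $V$ of diameter less than $t$, with no point in more than $a$ of them.

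On a connected metric manifold, $d^*(x,x')$ denotes the infimum of the diameters of paths from $x$ to $x'$, or equivalently of connected sets containing both points. This is a compatible metric, and $d\le d^*$. Near a point where $\LA0$ holds we have $d^*\le2\lambda d$.

\subsection{Degree and currents}

On an oriented manifold, $\deg(f,U,y)$ is the Brouwer degree of $f\colon\overline U\to\R^n$, for $U$ open and relatively compact and $y\notin f(\partial U)$. If $x$ is isolated in its fibre, $\deg(f,x)$ is the local degree. For these notions, and for duality and intersection numbers, see \cite[Chapter VIII]{Dold}.

A \emph{chart} is a pair $(K,\rho)$ where $K\subseteq X$ is compact, $\rho\colon X\to\R^n$ is Lipschitz and $\rho|_K$ is bi-Lipschitz. Countably many charts $(K_i,\rho_i)$ with disjoint $K_i$ cover almost all of $E$. Every $S\in\mathcal I_{n,\loc}(X)$ then satisfies
\begin{equation}\label{eq:mass}
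 S=\sum_i(\rho_i|_{K_i})^{-1}_\#\br{\vartheta_i},\qquad
 \|S\|=\sum_i|\vartheta_i\circ\rho_i|\,\lambda_E\haus^n\rstr K_i,
\end{equation}
where $\br{\vartheta_i}=\rho_{i\#}(S\rstr K_i)$. The factor $\lambda_E$ lies between two positive dimensional constants. Conversely, uniformly bounded measurable functions $\vartheta_i\colon\rho_i(K_i)\to\Z$ define such a current. See \cite[Section 9]{AK} and \cite[Section 8]{Lang}.

\subsection{Maps with highly connected fibres}

A proper surjection is \emph{$UV^k$} if every neighbourhood $U$ of a fibre contains a neighbourhood $U'$ of that fibre such that all maps $\Sp^i\to U'$ with $i\le k$ are null-homotopic in $U$.

\begin{theorem}[\cite{Lacher}]\label{thm:lacher}
Under a $UV^k$ map between Euclidean neighbourhood retracts, the preimage of a $k$-connected open set is $k$-connected.
\end{theorem}

We use the Bestvina--Walsh theorem in the relative form of Bryant--Ferry--Mio. It is the case of their main theorem in which the control space is a point and the compact $LCC^k$ subset kept fixed is $\partial N$.

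\begin{theorem}[\cite{BFM}]\label{thm:BW}
Let $k\ge0$, let $N$ be a compact manifold of dimension at least $2k+3$, and let $\Omega$ be a finite polyhedron. If $N$ and $\Omega$ are $(k+1)$-connected, then every map $N\to\Omega$ is homotopic, relative to $\partial N$, to a $UV^k$ map.
\end{theorem}

\section{Local degree and orientation currents}\label{sec:currents}

In this section $X$ is an arbitrary metric $n$-manifold, oriented wherever degrees are taken.

\subsection{The multiplicity}

The first lemma does the work of the porosity assumption in \cite{CMMP}.

\begin{lemma}\label{lem:local}
Let $f,g\colon X\to\R^n$ be Lipschitz maps which agree on a compact set $K$. For almost every $y$ we have $\deg(f,x)=\deg(g,x)$ at all $x\in K\cap f^{-1}(y)$, and the sum of these degrees is a measurable function of $y$.
\end{lemma}

\begin{proof}
Let $U_t$ be the open $t$-neighbourhood of $K$. If $f^{-1}(y)$ is locally finite, then
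\begin{equation}\label{eq:shrink}
 \deg(f,U_t,y)=\sum_{x\in K\cap f^{-1}(y)}\deg(f,x)\qquad\text{for all small }t .
\end{equation}
This gives measurability. By \eqref{eq:coarea} there are $t_i\to0$ with $\sum_it_i\haus^{n-1}(\partial U_{t_i})<\infty$. Let $L$ be a Lipschitz constant for both maps. On $\partial U_t$ we have $|f-g|\le2Lt$. So the linear homotopy from $f$ to $g$ sweeps a subset of $\partial U_t$ of diameter $\varepsilon$ through the closed $L\varepsilon$-neighbourhood of a segment of length at most $2Lt$. The set swept out by $\partial U_t$ therefore has measure at most $C_nL^nt\,\haus^{n-1}(\partial U_t)$.

By the Borel--Cantelli lemma, almost every $y$ avoids this set for $t=t_i$ and all large $i$. For such $y$ the sums in \eqref{eq:shrink} for $f$ and $g$ agree. Apply this to $K\cap\overline V$, for $V$ in a countable base, to separate the points of the fibre.
\end{proof}

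For a chart $(K,\rho)$ define $\theta_\rho(\rho(x)):=\deg(\rho,x)$ for almost every $x\in K$, and $\theta_\rho:=0$ off $\rho(K)$. Given a Lipschitz map $f\colon X\to\R^n$, let $\psi\colon\R^n\to\R^n$ be a Lipschitz extension of $f\circ(\rho|_K)^{-1}$. Almost every value of $\psi$ is taken only at points where $D\psi$ is invertible and over which $\rho$ has locally finite fibre. Hence Lemma~\ref{lem:local}, applied to $f$ and $\psi\circ\rho$, gives
\begin{equation}\label{eq:chain}
 \deg(f,x)=\sgn\det D\psi(\rho(x))\cdot\deg(\rho,x)
\end{equation}
for almost every $y$ and all $x\in K\cap f^{-1}(y)$. It follows that the \emph{multiplicity}
\[
 m(x):=|\deg(\rho,x)|
\]
is defined almost everywhere on $E$, independently of the chart. It needs only a local orientation, so it makes sense on every metric manifold. Condition (D) says exactly that $m=1$ almost everywhere on $E$.

\subsection{Points of non-zero degree}

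The next argument is modelled on the use of maximal functions in the slicing criterion for rectifiability of \cite{AK}.

\begin{lemma}\label{lem:continuum}
Let $f\colon X\to\R^n$ be $1$-Lipschitz, let $V$ be open and relatively compact, and let $\Lambda\ge1$. Put $\nu=f_\#(\haus^n\rstr\overline V)$. Let $G$ be the set of $x\in V$ such that $\dist(x,\partial V)\ge1/\Lambda$,
\[
 f^{-1}(f(x))\cap\overline V=\{x\},\qquad\deg(f,x)\ne0,\qquad
 \sup_{r>0}\frac{\nu(B(f(x),r))}{r^n}\le\Lambda .
\]
There is $C=C(n)$ such that $d^*(x,x')\le C\Lambda|f(x)-f(x')|$ whenever $x,x'\in G$ and the right-hand side is less than $1/\Lambda$.
\end{lemma}

\begin{proof}
Let $y=f(x)$, $y'=f(x')$ and $s=|y-y'|>0$. Let $D$ be the $(n-1)$-disc of radius $s$ orthogonal to $[y,y']$ at its midpoint. Consider the part of the cone from $y$ over $D$ where $2^{-i}s\le|\cdot-y|<2^{1-i}s$. There the central projection to $D$ is $C2^i$-Lipschitz. By \eqref{eq:coarea},
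\[
 \int_D^*\haus^1\bigl(\overline V\cap f^{-1}[y,z]\bigr)\,dz
 \le C\sum_{i\ge0}2^{i(n-1)}\Lambda(2^{-i}s)^n\le C\Lambda s^n .
\]
The same holds for $y'$. So there is a broken line $\ell=[y,z]\cup[z,y']$ for which the compact set $\Gamma=\overline V\cap f^{-1}(\ell)$ has $\haus^1(\Gamma)\le C\Lambda s$. The component of $x$ in $\Gamma$ has diameter at most $C\Lambda s$, and therefore misses $\partial V$.

It suffices to show that this component contains $x'$. Otherwise some relatively open and closed subset of $\Gamma$ contains $x$ and misses $\partial V\cup\{x'\}$. A small neighbourhood $U\subseteq V$ of that subset omits $x'$ and has $f(\partial U)\cap\ell=\emptyset$. Then $\deg(f,x)=\deg(f,U,y)=\deg(f,U,y')=0$, a contradiction.
\end{proof}

Each set $G$ is covered by countably many Lipschitz images of subsets of $\R^n$, so $\haus^n(G\setminus\bigcup_iK_i)=0$. Let $V$ run through a countable base and $\Lambda$ through the integers. Since the maximal function of a finite measure is finite almost everywhere, every Lipschitz $f\colon X\to\R^n$ satisfies
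\begin{equation}\label{eq:offE}
 \deg(f,x)=0\quad\text{for almost every $y$ and all }x\in f^{-1}(y)\setminus\textstyle\bigcup_iK_i .
\end{equation}

\subsection{Existence and constancy}

\begin{proposition}\label{prop:exist}
Let $X$ be oriented and suppose that $m\le1$ almost everywhere. Put $E_1=\{m=1\}$. Then $T=\sum_i(\rho_i|_{K_i})^{-1}_\#\br{\theta_{\rho_i}}$ is a locally integral cycle which depends only on the orientation. It satisfies $\|T\|=\lambda_E\haus^n\rstr E_1$ and $\spt T=X$.
\end{proposition}

\begin{proof}
The mass is given by \eqref{eq:mass}. By the area formula, \eqref{eq:chain} and \eqref{eq:offE},
\begin{equation}\label{eq:T}
 T(u,f)=\int_{\R^n}\sum_{x\in f^{-1}(y)}u(x)\deg(f,x)\,dy
\end{equation}
for Lipschitz $f\colon X\to\R^n$ and bounded Borel $u$ of compact support. So $T$ does not depend on the charts.

Suppose that $f_1$ has compact support in a relatively compact open set $U$. By locality, $\partial T(f_1,\dots,f_n)=T(\mathbf 1_U,f)=\int\deg(f,U,y)\,dy$. The set $f(\partial U)$ lies in the hyperplane $y_1=0$, and the degree vanishes on the two unbounded complementary half-spaces. Thus $\partial T=0$.

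Finally, let $U$ be a coordinate ball and let $f$ be a Lipschitz map uniformly close to its coordinate map. Then $\deg(f,U,\cdot)\ne0$ on some open set, and \eqref{eq:T} gives $T\rstr U\ne0$.
\end{proof}

\begin{proposition}\label{prop:constancy}
Let $X$ be connected and let $S\in\mathbf I_{n,\loc}(X)$ be a non-zero cycle. Then there are an orientation of $X$ and an integer $k\ge1$ such that
\begin{equation}\label{eq:const}
 \rho_\#(S\rstr K)=k\br{\theta_\rho}\qquad\text{for every chart }(K,\rho).
\end{equation}
In particular, $\|S\|=km\lambda_E\haus^n\rstr E$.
\end{proposition}

\begin{proof}
Work first in an oriented open set $X_0$ homeomorphic to $\R^n$. For $U\Subset X_0$ open and $f$ Lipschitz, the boundary of $f_\#(S\rstr U)$ is supported in $f(\partial U)$. Off this set, $f_\#(S\rstr U)$ has a locally constant integer density, which we call $\deg_S(f,U,y)$. It satisfies excision and is additive in $U$. It equals $T(\mathbf 1_U\,\chi\circ f,f)$ with $T=S$, where $\chi$ is a bump function of integral one near $y$. By the continuity axiom for currents, it is therefore invariant under linear homotopies which avoid $y$ on $\partial U$. Hence it extends by uniform approximation to a homotopy invariant of continuous maps.

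The uniqueness argument for the Brouwer degree \cite{AW} now gives $\deg_S=k\deg$ for some $k\in\Z$. Indeed, smooth approximation in the coordinates of $X_0$, Sard's theorem and additivity reduce the claim to affine isomorphisms. On these, $\deg_S$ takes two values $k_\pm$, according to the sign of the determinant. The map $(x_1^2-1,x_2,\dots,x_n)$ shows that $k_++k_-=0$.

Let $(K,\rho)$ be a chart with $K\subseteq X_0$. For small $t$ with $\haus^n(\partial U_t)=0$ we get $\rho_\#(S\rstr U_t)=k\br{\deg(\rho,U_t,\cdot)}$. As $t\to0$ the left-hand side converges in mass, and \eqref{eq:shrink} gives \eqref{eq:const}.

Where two sets $X_0$ overlap, their integers $k$ agree up to the sign that compares their orientations. Hence $|k|$ is constant on $X$, and it is non-zero by \eqref{eq:mass}. The local orientations for which $k>0$ form a global orientation. A general chart is handled by splitting it into small ones.
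\end{proof}

\begin{corollary}\label{cor:reduction}
If $m\le1$ almost everywhere, then the conclusions of Theorem~\ref{thm:main} hold with $\|T\|=\lambda_E\haus^n\rstr E_1$, and $E_1$ has positive measure in every non-empty open set.
\end{corollary}

\begin{proof}
The last assertion is Proposition~\ref{prop:exist} on coordinate balls. So a cycle with the stated mass is non-zero on each component. By Proposition~\ref{prop:constancy}, it is there a positive multiple of the current of a unique orientation, and its mass forces $k=1$. The remaining assertions are immediate from the two propositions.
\end{proof}

\section{Multiplicity one below the middle dimension}\label{sec:one}

In view of Corollary~\ref{cor:reduction}, the next result proves Theorem~\ref{thm:main}, the last statement of Theorem~\ref{thm:range}, and the implication (i)$\Rightarrow$(ii).

\begin{theorem}\label{thm:one}
Let $X$ be a metric $n$-manifold which satisfies $\LA j$ at almost every point of $E$ for $0<j<n/2$. Then $m\le1$ almost everywhere on $E$. If $\LA0$ also holds at almost every point of $E$, then $m=1$ almost everywhere on $E$.
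\end{theorem}

\begin{proof}
If $n=1$, compact arcs in $X$ have Lipschitz parametrizations $\alpha$ by arclength. For a chart $(K,\rho)$, almost every value of $\rho\circ\alpha$ is taken only at points of non-zero derivative, so $m=1$.

Let $n\ge2$, and put $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$. The hypothesis covers the degrees $1,\dots,b-1$. Let $(K,\rho)$ be a chart of positive measure in an oriented open set, with $\rho$ $1$-Lipschitz and $\deg(\rho,\cdot)=k$ on $K$. Assume that $k\ne0$ or that $\LA0$ holds almost everywhere on $K$. We must show that $k=\pm1$.

\smallskip
\emph{Step 1: a density point.}
We shrink $K$ several times, keeping it compact and of positive measure. First, we arrange that it lies in an oriented open set $X_0\cong\R^n$ on which the acyclicity conditions hold with fixed $\lambda$ and $r_0$. Almost every point of $K$ is isolated in its fibre, so we may next assume that
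\[
 \rho^{-1}(\rho(K))\cap\overline V=K
\]
for an open set $V$ with $K\subseteq V\Subset X_0$. Finally, by Lemma~\ref{lem:continuum} if $k\ne0$, and by $\LA0$ otherwise, we may assume that
\begin{equation}\label{eq:dstar}
 d^*(x,x')\le L|\rho(x)-\rho(x')|\qquad\text{for }x,x'\in K.
\end{equation}

The finite measure $\nu=\rho_\#(\haus^n\rstr(\overline V\setminus K))$ vanishes on $\rho(K)$. By the differentiation theorem we may translate $\rho$ so that $0\in\rho(K)$ is a density point of $\rho(K)$ and $\nu(B(0,r))=o(r^n)$.

We use two scales, $r$ and $t=\eta r$. The letter $C$ denotes constants depending only on $n,\lambda,L$. We choose $\eta$ small in terms of these constants, and then $r$ small. In particular, $B(0,3r)$ misses $\rho(\partial V)$, and $\deg(\rho,V,\cdot)=k$ on this ball. Choose a map $\gamma\colon B(0,3r)\to K$, not necessarily continuous, with $|\rho\gamma(y)-y|\le t$. This is possible at a density point. By \eqref{eq:dstar},
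\begin{equation}\label{eq:gamma}
 d^*(\gamma(y),\gamma(y'))\le L(|y-y'|+2t),\qquad
 d^*(x,\gamma\rho(x))\le(L+1)\,d^*(x,K)+Lt .
\end{equation}

\smallskip
\emph{Step 2: realizing discrete chains.}
Let $\mathcal V$ be the simplicial complex whose simplices are the finite subsets of $V$ of $d^*$-diameter at most $C_1t$. Here $C_1=C_1(L)$ is large enough for the chains and homologies in Steps 3 and 5. We use oriented chains, so a simplex with a repeated vertex is zero.

There is a chain map $R$ from $\mathcal V$ to the singular chains of $X_0$, defined in degrees at most $b$, which fixes the vertices and sends each simplex to a chain within distance $Ct$ of its vertices. On edges, use the definition of $d^*$. In degree $q\in[2,b]$, fill $R\partial\sigma$ by means of $\LA{q-1}$.

Call a singular cycle \emph{small} if its support has diameter at most $Ct$. Let $z$ be a singular $a$-cycle in $V$ with simplices of diameter less than $t$, and let $vz$ be the cycle in $\mathcal V$ obtained by keeping only their vertices. Then
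\begin{equation}\label{eq:small}
 z-Rvz\ \text{ is a sum of small cycles within distance $Ct$ of $z$.}
\end{equation}
Indeed, put $P=0$ on points. Using $\LA1,\dots,\LA{a-1}$, define $P\sigma$ on the faces $\sigma$ of dimension less than $a$, within distance $Ct$ of $\sigma$, so that $\partial P\sigma=\sigma-Rv\sigma-P\partial\sigma$. For an $a$-simplex $\sigma$ of $z$ the right-hand side is a small cycle. Summing over $z$ gives \eqref{eq:small}.

\smallskip
\emph{Step 3: a linking homomorphism.}
Let $\Sigma$ be the $a$-sphere of radius $r$ about $0$ in the span of $e_1,\dots,e_{a+1}$. Let $\Sigma'$ be the $(b-1)$-sphere of radius $r$ about $re_{a+1}$ in the span of $e_{a+1},\dots,e_n$. Their linking number is $\pm1$. The cones $D_\pm$ over $\Sigma'$ with vertices $\pm re_1$ meet only in $\Sigma'$. Hence, for some $\kappa=\kappa(n)>0$, each ball of radius $\kappa r$ centred on $\Sigma$ misses at least one of $D_\pm$.

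Triangulate $D_+\cup D_-$ with mesh at most $t$, orient the cones so that $\partial[D_\pm]=[\Sigma']$, and put
\[
 w_\pm=R\gamma_\#[D_\pm],\qquad c=\partial w_+=\partial w_- .
\]
These chains lie within $Ct$ of $K$, hence in $V$, and $\rho$ maps $w_\pm$ into the $Ct$-neighbourhood of $D_\pm$. On each simplex $\sigma$ of $\Sigma'$, the chain map $\rho_\#R\gamma_\#$ is carried by the convex $Ct$-neighbourhood of $\sigma$. By the acyclic carrier lemma, $\rho_\#c$ is homologous to $[\Sigma']$ in the $Ct$-neighbourhood of $\Sigma'$.

Let $\Omega=\{x\in X_0:\dist(\rho(x),\Sigma)<\kappa r/2\}$. This set misses $c$. For an $a$-cycle $\zeta$ in $\Omega$ consider the intersection number
\[
 \xi(\zeta):=\zeta\cdot w_+=\zeta\cdot w_- .
\]
The two expressions agree because the cycle $w_+-w_-$ bounds in $X_0\cong\R^n$. A small cycle in $\Omega$ misses one of $w_\pm$, by the choice of $\kappa$ and $\eta$. Thus $\xi$ vanishes on small cycles, although we do not know that they bound locally.

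Let $\mathcal W\subseteq\mathcal V$ be spanned by the vertices with $\dist(\rho(x),\Sigma)\le C_1t$. For an $(a+1)$-simplex $\sigma$ of $\mathcal W$, the cycle $R\partial\sigma$ is small. So $\xi\circ R$ induces a homomorphism
\[
 \bar\xi\colon H_a(\mathcal W)\to\Z .
\]

\smallskip
\emph{Step 4: a class on which $\bar\xi$ equals $\pm1$.}
Write $y=(y',y'')\in\R^{a+1}\times\R^{b-1}$ and $\Phi(y)=(|y'|,y'')\in\R^b$. Apply \eqref{eq:coarea} to $\Phi\circ\rho$ on $V\cap\rho^{-1}(B(0,2r))\setminus K$. We find a value within $t$ of $(r,0)$ whose level set under $\Phi$, an $a$-sphere $\Sigma_1$, has compact preimage $Z=V\cap\rho^{-1}(\Sigma_1)$ with
\begin{equation}\label{eq:Z}
 \haus^a(Z\setminus K)\le Ct^{-b}\nu(B(0,2r))<c_at^a .
\end{equation}
The last inequality holds for small $r$ because $\eta$ is fixed.

Let $u\in H^b(\R^n,\R^n\setminus\Sigma_1)$ be the Thom class, and let $N$ be the $t$-neighbourhood of $\Sigma_1$. Let $G\subseteq V\cap\rho^{-1}(N)$ be any open neighbourhood of $Z$, with orientation class $o_Z\in H_n(G,G\setminus Z)$. Represent $o_Z\frown\rho^*u\in H_a(G)$ by a cycle $z$ with simplices of diameter less than $t$. The degree of $\rho|_V$ over $\Sigma_1$ is $k$, so naturality of the cap product gives
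\begin{equation}\label{eq:push}
 \rho_*[z]=\pm k[\Sigma_1]\qquad\text{in }H_a(N).
\end{equation}
Since $z$ is dual to $\rho^*u$, we also have $z\cdot w_+=\pm\langle u,\rho_\#w_+\rangle$. Up to sign this is the linking number of $\Sigma_1$ with $\rho_\#c$, hence with $\Sigma'$. By \eqref{eq:small},
\begin{equation}\label{eq:unit}
 \bar\xi[vz]=\xi(z)=\pm1 .
\end{equation}

\smallskip
\emph{Step 5: this class is divisible by $k$.}
The cycle $z$ may travel far from $K$, so we first remove its distant part. Put $h=d^*(\cdot,K)$. By \eqref{eq:Z} and Theorem~\ref{thm:width}, the compact set $Z\cap\{h\ge t\}$ has a finite cover $\mathcal U$ by connected open subsets of $V$, of diameter less than $t$ and multiplicity at most $a$. Fix a point in each member.

Take $G$ thin enough and $z$ finely enough subdivided. Then for each vertex $x$ of $z$ with $h(x)\ge2t$, one member $U_x\in\mathcal U$ contains all simplices of $z$ at $x$. Let $\phi(x)$ be the chosen point of $U_x$, and put $\phi(x)=x$ at the other vertices. As $U_x$ is connected, $d^*(x,\phi(x))<t$.

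If all $a+1$ vertices of a simplex satisfy $h\ge2t$, their sets $U_x$ have a common point. Two of these sets then coincide, and $\phi_\#$ annihilates the simplex. So $\phi_\#vz$ involves only vertices with $h<4t$, and by \eqref{eq:gamma} the map $\gamma\rho$ moves these by at most $(5L+4)t$ in $d^*$. Uniformly close vertex maps give homologous cycles by the prism construction. Therefore, in $H_a(\mathcal W)$,
\[
 [vz]=[\phi_\#vz]=[(\gamma\rho\phi)_\#vz]=[(\gamma\rho)_\#vz].
\]

Represent $[\Sigma_1]$ by a finely subdivided cycle $z_1$. By \eqref{eq:push}, $\rho_\#z\mp kz_1$ bounds a singular chain in $N$, which may be taken with simplices of diameter at most $2t$. Passing to vertices and applying $\gamma$, we obtain
\[
 [vz]=\pm k\,[\gamma_\#vz_1]\qquad\text{in }H_a(\mathcal W).
\]
By \eqref{eq:unit}, $k$ divides $1$.
\end{proof}

\section{Metric spheres without integral cycles}\label{sec:examples}

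From now on $X=\Sp^n=\R^n\cup\{\infty\}$ and $I=[0,1]$. The set $K\subseteq X$ will be compact and contain $\infty$, and $M=X\setminus K$ will be a connected open subset of $\R^n$.

\subsection{Metrics with several scales}

For a continuous Riemannian metric $g$ on $M$, there is a positive function $r_g$, locally bounded away from zero, with the following property. For $r\le r_g(x)$, some open ellipsoid in $M$ lies between $B_g(x,r)$ and $B_g(x,2r)$.

\begin{lemma}\label{lem:majorant}
Let $q$ be a locally bounded field of non-negative quadratic forms on $M$, continuous off a relatively closed null set, with $\int_M\sqrt{\det q}<\infty$. Then $q\le g$ for a continuous Riemannian metric $g$ of finite volume.
\end{lemma}

\begin{proof}
Choose a continuous function $\kappa$ with $q\le\kappa\,\mathrm{Id}$. Choose a cutoff $\chi$, equal to one near the null set, with $\int_{\{\chi>0\}}\kappa^{n/2}<\infty$. Put $g=(1-\chi)q+(\chi\kappa+\varepsilon)\mathrm{Id}$, for a sufficiently small positive continuous function $\varepsilon$.
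\end{proof}

The next lemma passes from one pseudometric to a finer one without creating intermediate scales. We write $B_i$ for balls of $d_i$.

\begin{lemma}\label{lem:scales}
Let $p\colon X\to P$ be a continuous map to a compact metric space, injective on $K$, with $p(M)\cap p(K)=\emptyset$. Let $d_0$ be the pulled back pseudometric. Let $\delta\ge0$ be a $1$-Lipschitz function on $P$ with zero set $p(K)$. Let $d_1$ be a pseudometric on $M$ with $d_0\le d_1\le d_g$, for a continuous Riemannian metric $g$ of finite volume. Then $X$ has a compatible metric $d\ge d_0$, equal to $d_0$ on $K\times X$, such that $\haus^n(M)<\infty$ and the following hold.
\begin{itemize}
\item[(i)] If $r>\delta(p(x))$, then $B(x,r)\subseteq B_0(x,r)$ and $B_0(x,8r)\subseteq B(x,10r)$.
\item[(ii)] If $0<r\le\delta(p(x))$, then either the same inclusions hold with $B_1$ in place of $B_0$, or an ellipsoid lies between $B(x,r)$ and $B(x,2r)$.
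\end{itemize}
\end{lemma}

\begin{proof}
The map $p\colon M\to P\setminus p(K)$ is proper. So the $1$-Lipschitz function
\[
 \varepsilon(y)=\min\Bigl\{\delta(y),\ \inf_{x\in M}\bigl(r_g(x)+d_P(y,p(x))\bigr)\Bigr\}
\]
has zero set $p(K)$. Write $\delta_x=\delta(p(x))$ and $\varepsilon_x=\varepsilon(p(x))$, and define
\[
 d(x,x')=\max\bigl\{d_0(x,x'),\ \min\{d_1(x,x'),\delta_x+\delta_{x'}\},\ \min\{d_g(x,x'),\varepsilon_x+\varepsilon_{x'}\}\bigr\},
\]
reading $d_1$ and $d_g$ as $\infty$ if a point lies in $K$. Each entry is a continuous pseudometric, because $\delta_x$ and $\varepsilon_x$ are $1$-Lipschitz for $d_0$. Since $d$ separates points and $X$ is compact, $d$ is a compatible metric. It equals $d_0$ on $K\times X$ and coincides locally with $d_g$ on $M$.

The inequalities $d_0\le d\le d_0+2\delta_x$ give (i). If $\varepsilon_x<r\le\delta_x$, then $d(x,x')<r$ forces $d_1(x,x')<r$, while $d\le d_1+2\varepsilon_x$. If $r\le\varepsilon_x$, then $d(x,x')<r$ forces $d_g(x,x')<r$, while $d\le d_g$ and $r\le r_g(x)$. This proves (ii).
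\end{proof}

\subsection{Winding around Cantor sets}

Fix $0<j<n/2$, so that $j\le n-2$. Let $P$ be the unit sphere $\Sp^{n+1}$ with its chordal distance $|\cdot-\cdot|$. We construct a map $\rho\colon X\to P$.

Identify $P$ stereographically with $\R^{n+1}\cup\{\infty\}$. For $i\ge1$ let $Q_i$ be the closed coordinate ball of radius $2^{1-i}$ about $0$. Let $\Sigma_i$ be the round $n$-sphere with diameter $[2^{-i}e_1,2^{1-i}e_1]$, and choose an integer $m_i$ with $m_i\haus^n(\Sigma_i)\ge2$. By Vitali's theorem, finitely many small disjoint closed round balls, centred on $\Sigma_i$ and lying in $\operatorname{int}Q_i\setminus Q_{i+1}$, cover as much of the measure of $\Sigma_i$ as we wish. Repeat this in the interior of each ball, and so on, with radii tending to zero. We obtain a Cantor set $K_i'\subseteq\Sigma_i$ with
\begin{equation}\label{eq:cantor}
 m_i\haus^n(\Sigma_i\setminus K_i')\le2^{-i},\qquad m_i\haus^n(K_i')\ge1 .
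\end{equation}

In the interior of the annulus $R_i=\{i\le|x|\le i+1\}\subseteq\R^n$, choose closed round balls with the same pattern of inclusions, with radii tending to zero and centres on the axis $\{x_1=x_2=0\}$. They define a Cantor set $K_i$ on the axis.

Start with a smooth map $R_i\to\Sigma_i$ which sends the inner and outer boundary spheres to $2^{1-i}e_1$ and $2^{-i}e_1$, and the interior diffeomorphically onto the rest. By the disc theorem, we can modify it in the interior so that each ball of the first generation goes onto the corresponding disc in $\Sigma_i$. We then modify it inside these balls to treat the second generation, and so on. The limit $\Psi_i$ is a topological embedding of $\operatorname{int}R_i$, is smooth off $K_i$, and sends $K_i$ onto $K_i'$.

Let $w_i$ multiply the polar angle in the $(x_1,x_2)$-plane by $m_i$. This map is Lipschitz, preserves the distance to each point of the axis, and has local degree $m_i$ at those points. Define $\rho=\Psi_i\circ w_i$ on $R_i$, $\rho=e_1$ on the unit ball, and $\rho(\infty)=0$. Put
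\[
 K=\{\infty\}\cup\bigcup_iK_i,\qquad K'=\{0\}\cup\bigcup_iK_i' .
\]
Then $\rho$ is continuous, maps $K$ bijectively onto $K'$, and $\haus^n(K')<\infty$. On $M$ it is locally Lipschitz and smooth off a closed null set. By \eqref{eq:cantor}, the integral of its $n$-dimensional Jacobian over $M$ is at most $1$. Lemma~\ref{lem:majorant} gives a continuous Riemannian metric $g$ of finite volume on $M$ with
\begin{equation}\label{eq:g}
 |\rho(x)-\rho(x')|\le d_g(x,x').
\end{equation}

\begin{lemma}\label{lem:H}
There is a $UV^{j-1}$ map $H\colon X\times I\to P$ such that $H^{-1}(K')=K\times I$, and $H(x,t)=\rho(x)$ if $t=0$ or $x\in K$.
\end{lemma}

\begin{proof}
Add the balls $\{|x|\ge i\}\cup\{\infty\}$ to the family in $X$, and the corresponding balls $Q_i$ to the family in $P$. The boundary spheres cut $M$ into compact pieces $W$, and $P\setminus K'$ into corresponding pieces $W'$. Each piece is a sphere with finitely many open balls removed. We have $\rho(W)\subseteq W'$, and $\rho(\partial B)\subseteq\partial Q$ for corresponding balls $B$ and $Q$. All pieces and boundary spheres are $(n-2)$-connected, hence $j$-connected.

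Since $n\ge2(j-1)+3$, Theorem~\ref{thm:BW} gives $UV^{j-1}$ maps $\partial B\times I\to\partial Q$ equal to $\rho$ at $t=0$. The homotopy extension property and Theorem~\ref{thm:BW} extend them to $UV^{j-1}$ maps $W\times I\to W'$ equal to $\rho$ at $t=0$. Put $H(x,t)=\rho(x)$ on $K\times I$. Then $H$ is continuous, because $H(B\times I)\subseteq Q$ for all corresponding balls.

The $UV^{j-1}$ property is clear over $K'$ and over the interiors of the pieces. Let $O$ be a small round ball centred on some $\partial Q$. Then $\partial B\times I$ cuts $H^{-1}(O)$ into two parts. These parts and their collared intersection are $(j-1)$-connected, by Theorem~\ref{thm:lacher} for the three restrictions of $H$. So is their union, by the van Kampen, Mayer--Vietoris and Hurewicz theorems.
\end{proof}

\subsection{The walls}

We make four choices, in this order. First, $H\colon M\times I\to P\setminus K'$ is proper. So, as in Lemma~\ref{lem:scales}, there is a $1$-Lipschitz function $\delta\ge0$ on $P$ with zero set $K'$ and
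\begin{equation}\label{eq:delta}
 \delta(H(x,t))\le\tfrac12\min\{r_g(x),\tfrac14\}\qquad\text{on }M\times I .
\end{equation}
Second, choose a locally Lipschitz map $H'\colon M\times I\to P$ with $H'(\cdot,0)=\rho$ and $|H'-H|\le\frac14\delta\circ H$. Third, choose a smooth function $\ell\ge1$ on $M$ such that $H'(x,\cdot)$ is $\ell(x)$-Lipschitz.

Last, choose a locally finite linear triangulation of $M$ whose simplices shrink towards $K$ in the spherical metric. Let $\|x-x'\|\le2$ be the $\ell^1$-distance between barycentric coordinates. If the triangulation is fine enough, then for all $t$
\begin{equation}\label{eq:fine1}
 |H'(x,t)-H(x',t)|\le\tfrac12\delta(H(x',t))\qquad\text{if $x,x'$ lie in one simplex,}
\end{equation}
and, whenever $\|x-x'\|<2$,
\begin{equation}\label{eq:fine2}
 d_g(x,x')+|\ell(x)-\ell(x')|+|H'(x,t)-H'(x',t)|\le\|x-x'\| .
\end{equation}
For \eqref{eq:fine2}, first arrange the inequality with a factor $\frac12$ on each simplex. Then pass through the point whose coordinates are the normalized minima of those of $x$ and $x'$. It shares a simplex with each of them and is within $\|x-x'\|$ of each.

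Let $A$ be the $j$-skeleton. Let $A^*$ be the dual $(n-j-1)$-skeleton, the union of the simplices of the barycentric subdivision which miss $A$. Every $x\in M$ lies on a \emph{join segment}: $x=(1-s)a+sa^*$, with $a\in A$ and $a^*\in A^*$ in one simplex of that subdivision. Here $s=s(x)$ is unique, and so are $a=a(x)$ for $s<1$ and $a^*$ for $s>0$. Define locally Lipschitz maps
\[
 \tau(x)=\max\{0,1-2s\},\qquad
 \pi(x)=\begin{cases}a,&s\le\frac12,\\ (2-2s)a+(2s-1)a^*,&s\ge\frac12,\end{cases}
\]
and $h(x)=\ell(\pi x)\tau(x)$. The pair $(\pi,\tau)$ maps $\{s>\frac12\}$ bijectively onto $(M\setminus A)\times\{0\}$, and maps $\{s\le\frac12\}$ onto the \emph{wall} $A\times I$. Put
\[
 p(x)=H'(\pi x,\tau(x))\quad\text{on }M,\qquad p=\rho\quad\text{on }K .
\]
Then $p\colon X\to P$ is continuous and $p^{-1}(K')=K$. With $\bar d_g=\min\{d_g,2\}$, define on $M$
\[
 d_1(x,x')=\min\bigl\{\|\pi x-\pi x'\|+|h(x)-h(x')|,\ \ \bar d_g(\pi x,\pi x')+h(x)+h(x')\bigr\}.
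\]

We check the hypotheses of Lemma~\ref{lem:scales}. By \eqref{eq:fine2},
\begin{equation}\label{eq:d1}
 d_1(x,x')\ge\bar d_g(\pi x,\pi x')+|h(x)-h(x')| ,
\end{equation}
and this implies the triangle inequality for $d_1$. The second entry in $d_1$ dominates $d_0$, by \eqref{eq:g} and $|p(x)-\rho(\pi x)|\le h(x)$. So does the first, by \eqref{eq:fine2}, $\diam P=2$ and
\begin{equation}\label{eq:height}
 \bigl|\,\ell(\pi x)|\tau(x)-\tau(x')|-|h(x)-h(x')|\,\bigr|\le|\ell(\pi x)-\ell(\pi x')| .
\end{equation}

The pair $(\pi,\tau)$ is smooth off a closed null set contained in a locally finite union of pieces of hyperplanes. On $\{s>\frac12\}$, the $d_1$-length of a generic segment is bounded by its length for the form $\pi^*g$, which has the same total volume as $g$. On $\{s<\frac12\}$, it is bounded by its length for a locally bounded multiple of the pullback of the Euclidean form on $A\times I$. This form has rank at most $j+1<n$, so it has no volume. Lemma~\ref{lem:majorant} yields a continuous Riemannian metric $g'$ of finite volume with $d_1\le d_{g'}$.

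Let $d$ be the metric that Lemma~\ref{lem:scales} associates with $p,\delta,d_1,g'$. Since $K$ is isometric to $K'$, we have $\haus^n(X)<\infty$.

\subsection{Local connectivity}

\begin{lemma}\label{lem:middle}
If $0<r\le\delta(p(x))$, there is a $(j-1)$-connected set $U$ between $B_1(x,r)$ and $B_1(x,5r)$ with $\widetilde H_i(U)=0$ for $n-j\le i\le n-1$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $O,C\subseteq M$ be contractible open sets such that $O\cap A=C\cap A$ and $C$ meets each simplex in a convex set. Then $O\setminus A$ has the two required topological properties. Indeed, it is $(j-1)$-connected by general position, since $A$ has codimension $n-j\ge j+1$. By duality,
\[
 \widetilde H_i(O\setminus A)\cong H_{i+1}(O,O\setminus A)\cong H_c^{n-i-1}(C\cap A).
\]
The set $C\setminus A$ is stratified by open cells of dimension greater than $j$, so $H_c^{q+1}(C\setminus A)=0$ for $q<j$. Also $H^q_c(C)\cong H_{n-q}(C)=0$. The exact sequence of the pair gives $H^q_c(C\cap A)=0$ for $q<j$, as needed.

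Put $y=\pi x$. By \eqref{eq:delta} and the choice of $H'$, we have $r\le\min\{r_g(y),\frac14\}$.

\emph{Case 1: $r\le h(x)$.} Then $y\in A$. Let $C=\{y':\|y'-y\|<r\}$ and $J=\{t\in I:\ell(y)|t-\tau(x)|<r\}$, and note that $0\notin J$. Put $U=\{\pi\in C,\ \tau\in J\}$. The second entry in $d_1(x,\cdot)$ is at least $r$, so \eqref{eq:fine2} and \eqref{eq:height} give $B_1(x,r)\subseteq U\subseteq B_1(x,3r)$.

Both $C$ and $C\cap A$ are contractible. To see this, move each point linearly to the point obtained by discarding its coordinates outside the smallest simplex containing $y$, and normalizing. This preserves simplices, does not increase the distance to $y$, and ends in a convex subset of $A$.

If $1\in J$, then $U$ retracts along join segments onto $C\cap A$, and is contractible. Otherwise $U$ is homotopy equivalent to $O\setminus A$, where $O=\{s<1,\ a\in C\}$. This set $O$ also retracts along join segments onto $C\cap A$, so the observation applies.

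\emph{Case 2: $r>h(x)$.} Let $C$ be an ellipsoid between $B_g(y,r)$ and $B_g(y,2r)$, and put $U=\{\pi\in C,\ h<2r\}$. By \eqref{eq:d1} and the definition of $d_1$, we have $B_1(x,r)\subseteq U\subseteq B_1(x,5r)$. The map $\pi\colon M\to M$ is a proper surjection whose fibres are points or compact polyhedral cones. So $O=\pi^{-1}(C)$ is contractible by Theorem~\ref{thm:lacher}. Since $h\ge1$ on $A$, the set $U$ misses $A$. Increasing $s$ to $\frac12$ along join segments deforms both $U$ and $O\setminus A$ onto $O\cap\{s\ge\frac12\}$. The observation applies again.
\end{proof}

\begin{lemma}\label{lem:large}
If $r>\delta(p(x))$, then the inclusion $B_0(x,r)\subseteq B_0(x,8r)$ is null-homotopic on finite polyhedra of dimension less than $j$, and is zero on $\widetilde H_i$ for $n-j\le i\le n-1$.
\end{lemma}

\begin{proof}
Put $\phi(y)=r+|y-p(x)|$ and $F=\phi\circ p$. Then $\delta\le\phi$. By \eqref{eq:fine1}, if $x_1,x_2$ lie in one simplex, then
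\begin{equation}\label{eq:factor}
 \tfrac12\,\phi(H(x_2,\tau(x_1)))\le F(x_1)\le2\,\phi(H(x_2,\tau(x_1))).
\end{equation}

Let $Y$ be a finite polyhedron of dimension less than $j$, and let $R>0$. We claim that every map $\alpha\colon Y\to\{F<R\}$ is null-homotopic in $\{F<4R\}$, and every map $\alpha\colon Y\to\{F>4R\}$ is null-homotopic in $\{F>R\}$.

A map of a polyhedron of dimension at most $j$ can be pushed off $K\cup A\cup A^*$ by a small homotopy, fixing a subpolyhedron on which it already avoids this set. Indeed, $K$ lies in the interior of finitely many small disjoint balls, out of which we push radially, and both skeleta have codimension greater than $j$. So we may assume that $\alpha$ avoids $K\cup A\cup A^*$.

Let $O=\{\phi<2R\}$ in the first case and $O=\{\phi>2R\}$ in the second. By \eqref{eq:factor}, $(\alpha,\tau\alpha)$ maps $Y$ into $H^{-1}(O)$. The set $O$ is an open spherical cap or the whole sphere, so $H^{-1}(O)$ is $(j-1)$-connected by Theorem~\ref{thm:lacher}. Hence $(\alpha,\tau\alpha)$ extends to a map $(\beta,t)$ of the cone over $Y$ into $H^{-1}(O)$. We may assume that $\beta$ also avoids $K\cup A\cup A^*$.

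Slide $\beta$ along join segments to the parameter $s=(1-t)/2$, and call the result $\beta'$. Then $\tau\beta'=t$, so \eqref{eq:factor} shows that $\beta'$ takes values in $\{F<4R\}$, respectively $\{F>R\}$. On $Y$ the sliding keeps $\tau$ constant. By \eqref{eq:factor} again, it is a homotopy from $\alpha$ to $\beta'|_Y$ inside the same set. This proves the claim.

Now $B_0(x,r)=\{F<2r\}$ and $B_0(x,8r)=\{F<9r\}$, so the first assertion of the lemma follows. For the second we may assume that $\{F\ge9r\}\ne\emptyset$. By Alexander duality, we must show that restriction from $\{F\ge2r\}$ to $\{F\ge9r\}$ vanishes on reduced \v Cech cohomology in degrees $q<j$. Choose a finite polyhedron $N$ between $\{F\ge9r\}$ and $\{F>8r\}$. The restriction factors through $\widetilde H^q(\{F>2r\})\to\widetilde H^q(N)$. This map is zero, because $\widetilde H^q(N)$ injects into the cohomology of the $(j-1)$-skeleton of $N$, and that skeleton is null-homotopic in $\{F>2r\}$ by the claim.
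\end{proof}

\subsection{Absence of cycles}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Properties (a) and (b) follow from Lemmas~\ref{lem:scales}, \ref{lem:middle} and~\ref{lem:large}. We show that $m=m_i$ almost everywhere on $K_i$.

Choose a Lipschitz map $\varphi\colon P\to\R^n$ which restricts to a smooth coordinate map on a neighbourhood of $K_i'$ in $\Sigma_i$. Then $(K_i,\varphi\circ p)$ is a chart of $(X,d)$. Each $x\in K_i$ is isolated in its fibre under $\varphi\circ\rho=\varphi\circ\Psi_i\circ w_i$, with local degree $\pm m_i$. Extend $\pi$ by the identity on $K$. The linear homotopy from $\pi$ to the identity fixes $K$ and preserves $M$. So $x$ is also isolated in its fibre under $\varphi\circ\rho\circ\pi$, with the same local degree.

Consider the homotopy $p_u(x')=H'(\pi x',u\tau(x'))$ from $\rho\circ\pi$ to $p$, extended by $\rho$ on $K$. It moves a point $x'$ only if $\pi x'\in A$, and then its track lies in $H'(A\times I)$. The set $\varphi(H'(A\times I))$ is Lebesgue null because $j+1<n$. So for almost every $x\in K_i$, the fibre of $\varphi\circ p_u$ through $x$ does not depend on $u$. For such $x$ we get $\deg(\varphi\circ p,x)=\pm m_i$.

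By \eqref{eq:cantor}, $\int_Em\,d\haus^n\ge\sum_im_i\haus^n(K_i')=\infty$. Since $X$ is compact, Proposition~\ref{prop:constancy} rules out non-zero integral $n$-cycles.

For the last statement, take this metric on $\Sp^{2j+1}$. It satisfies $\LA i$ for $i<j$ by (a), and for $j<i\le2j$ by (b). In higher degrees its proper open subsets have no homology. Form the product with a flat torus of dimension $n-2j-1$, with the maximum metric. Small balls are products with contractible sets, so $\LA i$ persists for all $i\ne j$. Products of covers show that $\haus^n$ is finite. Products of charts show that $m=m_i$ almost everywhere on $K_i\times\mathbb T^{n-2j-1}$, and by \eqref{eq:coarea} this set has measure at least a fixed multiple of $\haus^{2j+1}(K_i)$. So Proposition~\ref{prop:constancy} applies as before.
\end{proof}

If $J$ omits some $j$ with $0<j<n/2$, this product violates Theorem~\ref{thm:range}(ii). The proof of that theorem is therefore complete.

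\subsection{Porous sets and the degree zero}

The first metric below is an analogue of the non-rectifiable surface of Schul and Wenger in \cite[Appendix A]{SW}.

\begin{example}\label{ex:tree}
Let $n\ge2$ and let $P$ be the infinite binary tree, compactified by its Cantor set $K'$ of ends. Take a binary family of nested round balls in $X$ with limit set $K\ni\infty$, and disjoint collars of their boundaries. Collapsing the concentric spheres in each collar, and each region between collars, gives a map $p\colon X\to P$. Its fibres are points or $(n-2)$-connected compact submanifolds, so it is $UV^{n-2}$.

Give $P$ a compatible metric for which the edges are Lipschitz arcs and $0<\haus^n(K')<\infty$. On $M$ the pseudometric $d_0$ is dominated by a form of rank at most one. So Lemmas~\ref{lem:majorant} and~\ref{lem:scales} apply with $d_1=d_0$ and $\delta=\dist(\cdot,K')$, and make $X$ a metric $n$-manifold. The components of open subsets of $P$ are contractible. By Theorem~\ref{thm:lacher}, $X$ satisfies $\LA i$ everywhere for $1\le i\le n-2$, hence for $0<i<n/2$.

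(1) Use the length metric in which edges of generation $l$ have length $2^{-l/n}$. Balls in $P$ are connected, so $\LA0$ holds too, and Theorem~\ref{thm:main} applies. If $x\in K$ and $p(x')$ is a vertex on the ray to $p(x)$, then $d(x',K)=d(x',x)$. Thus $K$ is a porous set of positive measure, and $X$ is not degree-regular.

(2) Embed $P$ in $\R^{n+1}$ so that $K'$ is a Cantor set of positive measure in $\R^n\times\{0\}$ and the edges are segments above this hyperplane. If $\varphi$ is the projection to $\R^n$, then $(K,\varphi\circ p)$ is a chart. The image of $\varphi\circ p$ has empty interior, so $m=0$ almost everywhere on $K$. By Proposition~\ref{prop:constancy}, no integral $n$-cycle has mass on the rectifiable set $K$. Hence the degree $0$ cannot be omitted from Theorem~\ref{thm:main}.
\end{example}

\end{document}
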